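# Mixing of Attractive Lattice Gases Driven by Unequal Reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lattice gas in contact with reservoirs at different densities relaxes to a steady state that carries a current and is usually not explicit. Existing bounds on the time this takes rely on duality or on the gradient structure of the exclusion process. We give bounds that need neither. Every uniformly elliptic, attractive lattice gas whose bulk is reversible for a product measure mixes in polynomial time, on every connected graph and for arbitrary reservoir densities. For the generalized exclusion process on a segment of length $N$, the bound is $O(N^3)$. For gases with binomial equilibrium measures, which are typically non-gradient, we obtain diffusive bounds. These are $O(N^2\log N)$ on a segment for arbitrary reservoirs, and $O(\gamma^{-1}\log n)$ on any graph with $n$ sites and Dirichlet eigenvalue $\gamma$, when the reservoirs differ by at most a constant independent of the graph.

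## 1 Introduction

A standard model of transport consists of particles hopping on a graph, with reservoirs that add and remove particles at some of the sites. If all reservoirs have the same density, the process is reversible and its stationary distribution is known. Its mixing time can then be studied through functional inequalities for that distribution.

If the densities differ, both advantages are lost. The stationary distribution has long-range correlations, and there is generally no formula for it. Even a small fixed difference in density makes it nearly singular with respect to equilibrium in a large system, so a direct comparison of the two chains loses an exponential factor.

This paper asks whether such systems nevertheless mix rapidly. We prove that they do when the gas is attractive, meaning that the dynamics preserves the ordering of configurations. To our knowledge, no polynomial bound was previously available for a non-gradient gas without self-duality between unequal reservoirs.

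### 1.1 The Gradient Condition

Suppose that a particle jumps from a site holding $i$ particles to a neighbour holding $j$ at rate $c(i,j)$. The gas is *gradient* if $c(i,j)-c(j,i)=\Phi(i)-\Phi(j)$ for some function $\Phi$. For an attractive gradient gas, summation by parts controls the mean motion of the discrepancies between two coupled copies. For the symmetric exclusion process the discrepancies are simply random walks.

The gradient condition is exceptional. Without it, a discrepancy has a drift of order one that depends on the surrounding configuration. One must show that this drift does not trap it, without knowing the law of the configuration.

### 1.2 Outline of the Paper

Section 2 discusses earlier work. Section 3 states the assumptions and results. Proposition 3.2 is a maximum principle for the density of the steady state with respect to equilibrium. Theorem 3.3 gives polynomial mixing in general, and Theorems 3.5 and 3.6 give diffusive bounds in the binomial case. Section 4 applies these to particular models and to exact simulation. The proofs are in Appendix A.

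## 2 Related Work

The closest work concerns the symmetric exclusion process. Gantert, Nestoridi and Schmid [4] show that with open boundaries it mixes in time of order $N^2\log N$ on a segment. They also treat asymmetric exclusion. Cutoff is proved in [5, 15] for equal reservoirs, and by Tran [17] for unequal reservoirs on a segment. Schulman and Sinclair [16] allow arbitrary graphs and reservoirs. They determine the mixing time, up to logarithmic factors, in terms of the time a random walk needs to reach a reservoir. The symmetric process is self-dual, which the gases considered here generally are not.

Kipnis, Landim and Olla [7, 8] study the generalized exclusion process, a standard non-gradient model. They derive its hydrodynamic equation and the macroscopic profile of its steady state between two reservoirs. Those results control the number of particles in a region up to $o(N)$. That accuracy does not exclude metastable states, and it gives no bound in total variation.

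At equilibrium, diffusive spectral gap and log-Sobolev estimates are available without the gradient condition; see Lu and Yau [9] and Yau [19]. These estimates concern the equilibrium measure.

Our proofs use several known ideas.

- Monotonicity of densities under a monotone reversible dynamics is used by Peres and Winkler [12].
- Following one discrepancy is path coupling [1].
- Non-expansive couplings yield polynomial mixing in [1, 11]. There the metric is that of the transition graph. Ours is not, because a particle cannot be created in the bulk in one move.
- We also use moving-particle estimates in the tradition of [14], entropy production [6], height functions [18], and Moser's logarithmic estimate [10].
- The concave weight in Appendix A.3 is a version of Bernstein's device for gradient estimates.

## 3 Mixing Bounds

### 3.1 Definitions and Notation

Let $(V,E)$ be a connected graph with $n\ge2$ sites, and let $B\subset V$ be a nonempty set of reservoir sites. Let $\gamma>0$ be the smallest eigenvalue of the quadratic form
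$$\sum_{\{x,z\}\in E}(g_x-g_z)^2+\sum_{x\in B}g_x^2 .$$
The *segment* is the path $\{1,\dots,N\}$ with $B=\{1,N\}$. For it, $\gamma$ is of order $N^{-2}$.

Fix $K\ge1$ and put $\Omega=\{0,\dots,K\}^V$. Write $e_x$ for a single particle at $x$, and $M(\eta)=\sum_x\eta_x$.

**Definition 3.1 (Boundary-driven lattice gas).** The gas is the continuous-time chain on $\Omega$ with the following moves:

- $\eta\to\eta-e_x+e_z$ at rate $c_{xz}(\eta_x,\eta_z)$, for adjacent $x,z$;
- $\eta\to\eta\pm e_x$ at rate $r_x^\pm(\eta_x)$, for $x\in B$.

Let $P_t$ be its semigroup, $\mu_t$ its law at time $t$, and $\mu$ its stationary distribution. Put
$$d(t)=\max_\eta\|P_t(\eta,\cdot)-\mu\|_{\rm TV},\qquad t_{\rm mix}=\inf\{t:d(t)\le 1/4\}.$$

### 3.2 Assumptions

We assume throughout that there are positive weights $\pi_x(0),\dots,\pi_x(K)$, reservoir fugacities $(\varphi_x)_{x\in B}$, and a constant $\Lambda$ with the following properties.

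- **(A1) Ellipticity.** Moves that would leave $\Omega$ have rate zero. All other rates in Definition 3.1, and all ratios $\pi_x(k+1)/\pi_x(k)$, lie in $[\Lambda^{-1},\Lambda]$.
- **(A2) Attractiveness.** The rate $c_{xz}(i,j)$ is nondecreasing in $i$ and nonincreasing in $j$. The rate $r_x^+$ is nonincreasing, and $r_x^-$ is nondecreasing.
- **(A3) Local detailed balance.** For all allowed moves,
$$\pi_x(i)\pi_z(j)c_{xz}(i,j)=\pi_x(i-1)\pi_z(j+1)c_{zx}(j+1,i-1),$$
$$\pi_x(k)r_x^+(k)=\varphi_x\,\pi_x(k+1)r_x^-(k+1).$$

These are misanthrope processes [2]. Neither rates nor weights need be translation invariant. The bulk moves are reversible for every product probability measure
$$\nu_\varphi(\eta)\propto\varphi^{M(\eta)}\prod_x\pi_x(\eta_x),$$
and the reservoir at $x$ is reversible for $\nu_{\varphi_x}$. We write $\nu=\nu_1$, and $\varphi_-$, $\varphi_+$ for the smallest and largest fugacity. The gas has *identical weights* if $\pi_x$ does not depend on $x$.

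Positive constants $c,C$ depend only on $K$ and $\Lambda$, and may change from line to line. Two quantities are *comparable* if their ratio lies between two such constants.

### 3.3 Polynomial Mixing

Although $\mu$ is far from equilibrium globally, its local ratios are controlled by the reservoirs.

**Proposition 3.2 (Maximum principle for the density).** *Start the gas from $\mu$, or from $\nu_\varphi$ with $\varphi\in[\varphi_-,\varphi_+]$, and put $u_t=\mu_t/\nu$. Whenever $\eta_y<K$,*
$$\varphi_-\le \frac{u_t(\eta+e_y)}{u_t(\eta)}\le\varphi_+ .$$

The proof is in Appendix A.1.

**Theorem 3.3 (Polynomial mixing for arbitrary reservoirs).** *Under the assumptions of Section 3.2:*

1. *On every connected graph, $t_{\rm mix}\le Cn^7$.*
2. *On the segment with identical weights, $t_{\rm mix}\le CN^3$.*

The proof is in Appendix A.2. The exponent in part 1 has not been optimized.

### 3.4 Diffusive Mixing

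**Definition 3.4 (Binomial gas).** The gas is *binomial* if $\pi_x(k)=\binom Kk$ for all $x$, and the reservoirs have the form $r_x^+(k)=\alpha_x(K-k)$ and $r_x^-(k)=\alpha'_xk$.

The bulk rates are still subject only to (A1)–(A3). Example 4.3 shows that binomial gases are typically non-gradient.

**Theorem 3.5 (Diffusive mixing on every graph under a fixed drive).** *There is $\varepsilon_0=\varepsilon_0(K,\Lambda)>0$ such that every binomial gas with $\varphi_+-\varphi_-\le\varepsilon_0$ satisfies*
$$d(t)\le Cn^{3/2}e^{-c\gamma t}\qquad(t\ge0).$$
*In particular, $t_{\rm mix}\le C\gamma^{-1}\log n$.*

The proof is in Appendix A.3. The threshold $\varepsilon_0$ depends neither on the size of the graph nor on its degrees. In one dimension no threshold is needed.

**Theorem 3.6 (Diffusive mixing on the segment under any drive).** *Every binomial gas on the segment satisfies*
$$cN^2\le t_{\rm mix}\le CN^2\log N .$$
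*The lower bound holds for every gas on the segment satisfying (A1)–(A3).*

The proof is in Appendix A.4. The symmetric exclusion process is binomial, so by [4] the upper bound cannot be improved over this class.

**Remark 3.7 (What is not proved).** We do not treat non-attractive rates. We expect $N^2\log N$ to be the correct order in Theorem 3.3(2), but prove that upper bound only for binomial gases. On graphs other than the segment, our diffusive bound requires the restriction on $\varphi_+-\varphi_-$.

## 4 Applications

### 4.1 Non-Gradient Models

**Example 4.1 (Generalized exclusion).** Take $\pi_x\equiv1$ and
$$c(i,j)=\mathbf 1_{\{i>0,\ j<K\}},\qquad r^+_x(k)=\varphi_x\mathbf 1_{\{k<K\}},\qquad r_x^-(k)=\mathbf 1_{\{k>0\}}.$$
This is the generalized exclusion process of [7, 8], which is non-gradient for $K\ge2$. For any fixed positive fugacities, it mixes in time $O(N^3)$ on the segment and in polynomial time in every dimension.

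**Example 4.2 (Exclusion with site disorder).** Let $K=1$, give the sites arbitrary bounded energies, and let particles jump with Metropolis rates. Theorem 3.3(1) applies to every realization of the energies.

**Example 4.3 (Partial exclusion with speed change).** Let $K=2$ and $\pi=(1,2,1)$. Take
$$c(1,1)=1,\qquad c(2,0)=4,\qquad c(1,0)=a,\qquad c(2,1)=a',$$
with reservoirs as in Definition 3.4. This gas is binomial for all $(a,a')\in[1,4]^2$. It is gradient only when $a+a'=4$. Theorems 3.5 and 3.6 cover the whole square, and allow $(a,a')$ to vary from edge to edge.

### 4.2 Exact Simulation

Couple the gas monotonically from all initial states. The expected difference in mass at time $t$ between the full and empty starts is at most $2Kn\,d(t)$. All copies therefore coalesce in expected time $O(t_{\rm mix}\log n)$. By Theorem 3.3, coupling from the past [13] returns an exact sample from the steady state after polynomially many updates in expectation.

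## References

1. R. Bubley and M. Dyer. Path coupling: a technique for proving rapid mixing in Markov chains. *FOCS* (1997).
2. C. Cocozza-Thivent. Processus des misanthropes. *Z. Wahrsch. Verw. Gebiete* 70 (1985).
3. P. Diaconis and L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* 6 (1996).
4. N. Gantert, E. Nestoridi and D. Schmid. Mixing times for the simple exclusion process with open boundaries. *Ann. Appl. Probab.* 33 (2023).
5. P. Gonçalves, M. Jara, R. Marinho and O. Menezes. Sharp convergence to equilibrium for the SSEP with reservoirs. Preprint (2021).
6. M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. *Comm. Math. Phys.* 118 (1988).
7. C. Kipnis, C. Landim and S. Olla. Hydrodynamical limit for a nongradient system: the generalized symmetric exclusion process. *Comm. Pure Appl. Math.* 47 (1994).
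8. C. Kipnis, C. Landim and S. Olla. Macroscopic properties of a stationary non-equilibrium distribution for a non-gradient interacting particle system. *Ann. Inst. H. Poincaré Probab. Statist.* 31 (1995).
9. S. L. Lu and H.-T. Yau. Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. *Comm. Math. Phys.* 156 (1993).
10. J. Moser. A Harnack inequality for parabolic differential equations. *Comm. Pure Appl. Math.* 17 (1964).
11. F. Münch and J. Salez. Mixing time and expansion of non-negatively curved Markov chains. *J. Éc. polytech. Math.* 10 (2023).
12. Y. Peres and P. Winkler. Can extra updates delay mixing? *Comm. Math. Phys.* 323 (2013).
13. J. Propp and D. Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* 9 (1996).
14. J. Quastel. Diffusion of color in the simple exclusion process. *Comm. Pure Appl. Math.* 45 (1992).
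15. J. Salez. Universality of cutoff for exclusion with reservoirs. *Ann. Probab.* 51 (2023).
16. L. J. Schulman and A. Sinclair. Mixing times and spectra of non-equilibrium symmetric exclusion processes on general graphs. arXiv:2607.22991 (2026).
17. H.-Q. Tran. Cutoff for the non reversible SSEP with reservoirs. *Electron. J. Probab.* 28 (2023).
18. D. Wilson. Mixing times of lozenge tiling and card shuffling Markov chains. *Ann. Appl. Probab.* 14 (2004).
19. H.-T. Yau. Logarithmic Sobolev inequality for generalized simple exclusion processes. *Probab. Theory Related Fields* 109 (1997).

## Appendix A: Proofs

### A.1 Proof of Proposition 3.2 and Preliminary Lemmas

Write the generator as $L=\sum_AA$, with one local generator $A$ for each edge and each reservoir. An edge generator is self-adjoint in every $L^2(\nu_\varphi)$. By (A3), the adjoint in $L^2(\nu_\varphi)$ of the reservoir generator at $x$ maps $w$ to
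$$\kappa_x^{-1}r_x^+\,w(\eta+e_x)+\kappa_xr_x^-\,w(\eta-e_x)-(r_x^++r_x^-)\,w(\eta),\qquad \kappa_x=\varphi_x/\varphi .\tag{1}$$
All rates here are evaluated at $\eta_x$. We write $A^\dagger$ for the adjoint in $L^2(\nu)$.

*Proof of Proposition 3.2.* By (1), the adjoint of $L$ in $L^2(\nu_\varphi)$ is the generator of an attractive gas plus multiplication by
$$\sum_{x\in B}(\kappa_x-1)\big(r_x^-(\eta_x)-\kappa_x^{-1}r_x^+(\eta_x)\big).$$
For reference fugacity $\varphi_-$, this potential is nondecreasing in $\eta$. By the Feynman–Kac formula and a monotone coupling, the adjoint semigroup then preserves nonnegative nondecreasing functions. For the product initial laws in the statement, $\mu_0/\nu_{\varphi_-}$ is such a function. Hence so is $\mu_t/\nu_{\varphi_-}$, which is the lower bound.

For reference fugacity $\varphi_+$, the potential and the initial density are nonincreasing. This gives the upper bound. Letting $t\to\infty$ gives both bounds for $\mu$. ∎

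For a measure $\alpha$, put
$$\mathcal E_\alpha(f)=\sum_{\eta\ne\eta'}\alpha(\eta)L(\eta,\eta')\big(f(\eta')-f(\eta)\big)^2 .$$
Given any initial state, let $h_s=(\mu_s/\mu)^{1/2}$. The inequality $\log x\le x-1$ and stationarity give $\frac{d}{ds}\mathrm{Ent}(\mu_s|\mu)\le-\mathcal E_\mu(h_s)$. Proposition 3.2 gives $\min\mu\ge e^{-Cn}$. Therefore
$$\int_0^\infty\mathcal E_\mu(h_s)\,ds\le Cn.\tag{2}$$

**The discrepancy process.** In the basic coupling, two copies make each move together at the smaller of its two rates. One copy makes it alone at the excess rate. By (A2), copies started from $\eta$ and $\eta+e_y$ differ by exactly one particle until they merge. Merging occurs through a reservoir move at the site of the discrepancy.

This defines a killed chain on
$$\hat\Omega=\{(\eta,y):\eta_y<K\},$$
with generator $\hat L=\sum_A\hat A$ and semigroup $\hat P_t$. We call $\eta$ the *lower* and $\eta+e_y$ the *upper* configuration. Put
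$$\partial f(\eta,y)=f(\eta+e_y)-f(\eta),\qquad \mathrm{Lip}(f)=\max|\partial f|.$$
Then $\partial P_tf=\hat P_t\partial f$. In particular $\mathrm{Lip}(P_tf)\le \mathrm{Lip}(f)$, and
$$d(t)\le Kn\sup_{0\le f\le1}\mathrm{Lip}(P_tf)\le Kn\max\hat P_t1.\tag{3}$$

A *cell* of the edge $\{x,z\}$ is a set of states $(\eta,y)\in\hat\Omega$ obtained by requiring $y\in\{x,z\}$, fixing $\eta$ off the edge, and fixing $j=\eta_x+\eta_z$. A cell has at most $2K$ elements and is closed under the corresponding $\hat A$. We write $\mathrm{osc}$ for maximum minus minimum.

**Lemma A.1 (Structure of a cell).**

1. *Regard each element of a cell as an edge joining its lower and upper configurations. The resulting graph is a path.*
2. *The transitions of $\hat A$ with rate at least $\Lambda^{-1}$ connect the cell as an undirected graph.*
3. *For a binomial gas, the measure $m(\eta,y)=(K-\eta_y)\nu(\eta)$ is invariant for $\hat A$ on each cell.*

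*Proof.* (1) Place a lower configuration with $i$ particles at $x$ at position $2i+1$, and an upper one at position $2i$. The positions form an interval, and the elements of the cell join consecutive positions.

(2) States with the same $y$ are connected by joint moves, whose rates are at least $\Lambda^{-1}$. It remains to link $y=x$ to $y=z$. If $j<K$, take $y=x$ and $\eta_x=0$. Only the upper copy can then jump from $x$ to $z$. If $j\ge K$, take $y=x$ and $\eta_x=K-1$. Only the lower copy can then jump from $z$ to $x$. Either move has rate at least $\Lambda^{-1}$ and takes the discrepancy to $z$.

(3) Binomial weights satisfy $m(\eta,y)=(\eta_y+1)\nu(\eta+e_y)$. On the cell, the lower marginal of $m$ is therefore $(2K-j)\nu$, and its upper marginal is $(j+1)\nu$. Both are invariant for $A$. So the signed measure $m\hat A$ has both marginals zero. By part 1, it is a function on the edges of a path whose sum at every vertex is zero. Working inward from an endpoint shows that it vanishes. ∎

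**Lemma A.2 (Poincaré inequality for the discrepancy).** *Assume identical weights, and let $m(\eta,y)=w(\eta_y)\nu_\varphi(\eta)$ for some $w>0$. For every $\Psi:\hat\Omega\to\mathbb R$,*
$$\gamma\sum_{\hat\Omega}m\Psi^2\le\sum_{\text{cells }\mathcal C}m(\mathcal C)(\mathrm{osc}_{\mathcal C}\Psi)^2+\sum_{y\in B}\sum_\eta m\Psi^2 .$$

*Proof.* Let $g_y=(\sum_\eta m(\eta,y)\Psi(\eta,y)^2)^{1/2}$. Exchange the contents of adjacent sites $x,z$, and move the discrepancy from $x$ to $z$. This bijection preserves $m$ and cells. By the triangle inequality, $(g_x-g_z)^2$ is at most the contribution of the cells of $\{x,z\}$. Now apply the definition of $\gamma$. ∎

**Lemma A.3 (Comparison with equilibrium).** *Assume identical weights. For every nondecreasing $f:\Omega\to[0,1]$,*
$$\nu_{\varphi_-}(f)-C\sqrt n\,e^{-c\gamma t}\le P_tf\le\nu_{\varphi_+}(f)+C\sqrt n\,e^{-c\gamma t}.$$

*Proof.* Multiply each $r_x^+$ by $\varphi_+/\varphi_x$. The resulting gas dominates the original and is reversible for $\nu_{\varphi_+}$. By tensorization of the log-Sobolev inequality [3],
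$$\mathrm{Ent}_{\nu_{\varphi_+}}(h^2)\le C\sum_{\hat\Omega}\nu_{\varphi_+}(\eta)\,\partial h(\eta,y)^2 .$$
On a cell, $\mathrm{osc}\,\partial h$ is at most the sum of the oscillations of $h$ over the lower and over the upper configurations. Lemma A.2 therefore bounds the right side by $C\gamma^{-1}$ times the Dirichlet form of $h$.

Relative entropy for the dominating gas thus decays at rate $c\gamma$ from an initial value at most $Cn$. Pinsker's inequality gives the upper bound. The lower bound is symmetric. ∎

### A.2 Proof of Theorem 3.3

We use a variance identity to make the increments of $P_tf$ along allowed moves small. We then transfer this smallness to $\partial P_tf$ by bringing a particle in from a reservoir.

**Routes.** Fix $p$ simple paths that start in $B$ and together cover $V$. Consider one of them. Label its sites $1,\dots,k$, let the label $0$ stand for the reservoir, and put $e_0=0$.

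Given $\eta$, the non-full sites of the path, together with $0$ and $k+1$, cut $[0,k+1]$ into *gaps*. For each gap $[i,i']$ with $i'\le k$, consider
$$\xi_z=\eta+e_i+e_{i'}-e_z,\qquad z=i',i'-1,\dots,i .$$
These configurations lie in $\Omega$ and lead from $\eta+e_i$ to $\eta+e_{i'}$ by allowed moves. Concatenating them gives a *route* that starts at $\eta$ and visits $\eta+e_y$ for every non-full $y$ on the path. Each configuration on a route is within $\ell^1$ distance $3$ of $\eta$. By Proposition 3.2, its $\mu$-probability is comparable to $\mu(\eta)$.

Let $X(\eta)$ be the maximum, over the $p$ paths, of the sum of the fourth powers of the gap lengths. Define
$$Y_f(\eta)=\sum_{\text{paths}}\ \sum_{\text{gaps }[i,i'],\ i'\le k}(i'-i)^{-3}\sum_{z=i+1}^{i'}\big(f(\xi_{z-1})-f(\xi_z)\big)^2 .$$
By Cauchy–Schwarz, every $\xi$ on a route satisfies
$$|f(\xi)-f(\eta)|^2\le X(\eta)Y_f(\eta).\tag{4}$$

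A given move along a given path arises in a gap of length $\ell$ for at most $\ell$ configurations $\eta$, because the move and the endpoints of the gap determine $\eta$. Since $\sum_\ell\ell^{-2}<\infty$, it follows that
$$\sum_{\eta\in\mathcal G}\alpha(\eta)Y_f(\eta)\le Cp\,\mathcal E_\alpha(f)\tag{5}$$
whenever $\alpha(\eta)\le C\alpha(\xi)$ for every $\eta\in\mathcal G$ and every $\xi$ on its routes.

**Lemma A.4 (Contraction of the Lipschitz constant).** *Suppose that $\mu_s(X>X_0)\le1/4$ for every initial state and all $s\ge t_0$. Put $R=pX_0$. There is a constant $C_1$ such that, for $T\ge T_0:=2t_0+C_1Rn$ and $0\le f\le1$,*
$$\mathrm{Lip}(P_Tf)\le\tfrac12\mathrm{Lip}(f)+C\sqrt{R/T}.$$

*Proof.* Fix $(\eta^0,y^0)\in\hat\Omega$, and start $\mu_s$ from $\eta^0$. Put $f_s=P_{T-s}f$. Differentiating $\mu_s(f_s^2)$ gives
$$\int_0^T\mathcal E_{\mu_s}(f_s)\,ds=\mathrm{Var}_{\mu_T}(f)\le1 .$$
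Together with (2), this provides $s\in[T/2,T]$ with
$$\mathcal E_{\mu_s}(f_s)\le C/T,\qquad \mathcal E_\mu(h_s)\le Cn/T.$$

Let $\mathcal G=\{X\le X_0,\ X_0Y_{h_s}\le h_s^2/4\}$. Applying (5) to $\mu$ on all of $\Omega$ gives
$$\mu_s(\mathcal G^c)\le\tfrac14+4X_0\,\mu(Y_{h_s})\le\tfrac14+CRn/T\le\tfrac12 ,$$
provided $C_1$ is large. For $\eta\in\mathcal G$, (4) gives $h_s(\xi)\ge h_s(\eta)/2$ along all routes. Thus (5) also applies to $\mu_s$ on $\mathcal G$.

The lower copy has law $\mu_s$ at time $s$. Bounding over all possible positions of the discrepancy,
$$|\partial P_Tf(\eta^0,y^0)|\le\sum_\eta\mu_s(\eta)\max_y|\partial f_s(\eta,y)|\le\tfrac12\mathrm{Lip}(f)+\big(CR\,\mathcal E_{\mu_s}(f_s)\big)^{1/2}.$$
The last step uses (4), (5) and Cauchy–Schwarz on $\mathcal G$. ∎

*Proof of Theorem 3.3.* Apply Lemma A.4 successively with $T_j=T_0+2^jR$ for $j=1,\dots,k$. The resulting Lipschitz constant is at most
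$$2^{-k}+C\sum_{j\le k}2^{-(k-j)}2^{-j/2}\le C2^{-k/2}.$$
Taking $2^k$ to be a large multiple of $n^2$ and using (3), we obtain
$$t_{\rm mix}\le C(Rn^2+t_0\log n).$$

For part 1, take $p\le n$, $X_0=(n+1)^4$ and $t_0=0$.

For part 2, take $p=1$. Filling a site merges two gaps, so $X$ is nondecreasing. Gap lengths have geometric tails under $\nu_{\varphi_+}$, so $\nu_{\varphi_+}(X)\le CN$. By Markov's inequality and Lemma A.3, we may take $X_0=CN$ and $t_0=CN^2\log N$. ∎

### A.3 Proof of Theorem 3.5

From now on, $m$ is the measure in Lemma A.1(3). We show that the survival probability of a discrepancy decays in a weighted $L^2$ norm. The weight is a concave function of the densities at the lower and upper configurations.

Put $\varepsilon=\varphi_+-\varphi_-$. Start the gas from $\nu_\varphi$ with $\varphi\in[\varphi_-,\varphi_+]$. On $\hat\Omega$ define
$$u^0=u_s(\eta),\qquad u^1=u_s(\eta+e_y),\qquad \rho=u^1/u^0 .$$
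By Proposition 3.2, $\rho\in[\varphi_-,\varphi_+]$. For a large constant $Q$, put
$$g(\rho)=1-Q(\rho-\varphi_-)^2,\qquad G=\Phi(u^0,u^1):=u^0g(u^1/u^0).$$
We require $\varepsilon\le1$ and $Q\varepsilon\le1/2$, so that $1-\varepsilon/2\le g\le1$ and $|g'|\le1$. The constants in the three cases below do not depend on $Q$.

Let $\Phi_0,\Phi_1$ be the partial derivatives of $\Phi$ at $(u^0,u^1)$. If tildes denote values at another state, Taylor's formula for $g$ gives
$$\Phi_0\tilde u^0+\Phi_1\tilde u^1=\tilde G+Q\tilde u^0(\tilde\rho-\rho)^2.\tag{6}$$

Fix $t$, and let $v=\hat P_{t-s}1$ and $F(s)=\sum mGv^2$. Since $\partial_su_s=\sum_AA^\dagger u_s$,
$$F'(s)=\sum_A\sum_{\hat\Omega}m\,\big(v^2T_A-2Gv\hat Av\big),\qquad T_A=\Phi_0\,A^\dagger u_s(\eta)+\Phi_1\,A^\dagger u_s(\eta+e_y).$$
We divide this sum into three cases.

**Case 1: $A$ does not involve $y$.** Both copies move together, so $\hat A$ acts as $A$ on $\eta$. By (6), $T_A\ge A^\dagger G$. Also $2vAv\le A(v^2)$. For fixed $y$, the contribution is therefore at least
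$$\sum_\eta m\,\big(v^2A^\dagger G-GA(v^2)\big)=0 .$$

**Case 2: $A$ is an edge containing $y$.** Fix a cell $\mathcal C$. On this cell, put
$$a=\mathrm{osc}\,v,\qquad b=\mathrm{osc}\,\rho\le\varepsilon,\qquad U=\max u^0,\qquad W=m(\mathcal C)U,$$
and let $v_{\min},v_{\max}$ be the extreme values of $v$. Both $mu^0$ and $mG$ are comparable to $W$ throughout the cell.

Two consecutive elements of the path in Lemma A.1(1) share either $u^0$ or $u^1=\rho u^0$. Hence $\mathrm{osc}\,u^0\le CUb$, and so $\mathrm{osc}\,G\le CUb$.

The coupling has the correct marginals and $A^\dagger=A$, so $T_A=\Phi_0\hat Au^0+\Phi_1\hat Au^1$. By (6), the contribution of the cell is
$$\sum_{\sigma\ne\tilde\sigma}m(\sigma)\hat A(\sigma,\tilde\sigma)\Big[G(\tilde v-v)^2+Qv^2\tilde u^0(\tilde\rho-\rho)^2\Big]+\sum_{\mathcal C}m\big(v^2\hat AG-G\hat A(v^2)\big).$$
By Lemma A.1(2), the first sum is at least $cW(a^2+Qv_{\min}^2b^2)$. By Lemma A.1(3), the second sum is unchanged when constants are added to $v^2$ or $G$. Its absolute value is thus at most
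$$Cm(\mathcal C)\,\mathrm{osc}(v^2)\,\mathrm{osc}(G)\le CW(v_{\min}ab+\varepsilon a^2).$$

Choose $Q$ large and then $\varepsilon_0$ small. By Young's inequality, the cell contributes at least
$$cW(a^2+v_{\max}^2b^2)\ge c\,m(\mathcal C)(\mathrm{osc}_{\mathcal C}\Psi)^2,\qquad\text{where }\Psi=v\sqrt{u^0}.$$

**Case 3: $A$ is the reservoir at $y$.** Fix $\eta$ off $y$. Write $k=\eta_y$, and let $U$ be the value of $u_s$ at $k=0$. By Proposition 3.2, both $u_s$ and $G$ equal $U\varphi_y^k(1+O(\varepsilon))$. By (1), $|T_A|\le C\varepsilon U$.

The discrepancy chain moves $k$ up at rate $\alpha_y(K-1-k)$ and down at rate $\alpha'_yk$. It is killed at rate $\alpha_y+\alpha'_y$. Since $\varphi_y=\alpha_y/\alpha'_y$, its moves are reversible for $m\varphi_y^k\propto\binom{K-1}{k}\varphi_y^k$. The contribution is therefore at least
$$(c-C\varepsilon)\,U\sum_kmv^2\ge c\sum_km\Psi^2,$$
after decreasing $\varepsilon_0$ if necessary.

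**Conclusion.** The three cases and Lemma A.2 give $F'\ge c\gamma F$. Since $F(t)\le Kn$, we have $F(0)\le Kne^{-c\gamma t}$. Thus
$$\sum_{\hat\Omega}\nu_\varphi(\eta)(K-\eta_y)(\hat P_t1)^2\le Cne^{-c\gamma t}.$$
Now $\partial P_tM=\hat P_t1$. Differentiating the binomial measure and using Cauchy–Schwarz,
$$\frac{d}{d\varphi}\nu_\varphi(P_tM)=\frac1{1+\varphi}\sum_{\hat\Omega}\nu_\varphi(\eta)(K-\eta_y)\hat P_t1\le Cne^{-c\gamma t}.$$

Integrate over $[\varphi_-,\varphi_+]$, and apply Lemma A.3 to the nondecreasing function $P_tM/(Kn)$. This gives $\mathrm{osc}\,P_{2t}M\le Cn^{3/2}e^{-c\gamma t}$. Coupling each initial state monotonically with the empty state shows that $d(2t)\le2\,\mathrm{osc}\,P_{2t}M$. ∎

### A.4 Proof of Theorem 3.6

We first record two facts about gases on the segment. Let $q_t(\eta,y)$ and $q'_t(\eta,y)$ be the probabilities that the copies merge by time $t$ at site $1$ and at site $N$, respectively.

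A *height function* for $\eta$ is a vector $H\in\mathbb Z^{\{0,\dots,N\}}$ with $\eta_x=H_{x-1}-H_x$.

**Lemma A.5 (Consequences of the height order).**

1. *For fixed $\eta$, $q_t(\eta,y)$ is nonincreasing in $y$, and $q'_t(\eta,y)$ is nondecreasing in $y$.*
2. *If $\eta,\eta'$ have height functions within sup-distance $K$, then $\mu(\eta)/\nu(\eta)$ and $\mu(\eta')/\nu(\eta')$ are comparable.*

*Proof.* Let $H_x$ increase by one when a particle crosses from $x$ to $x+1$, and decrease for the reverse move. Here $0$ and $N+1$ stand for the reservoirs. By (A2), the upward rate of $H_x$ is nondecreasing in the neighbouring heights, and its downward rate is nonincreasing. The height chain is therefore monotone.

(1) The function $f(H)=\mathbb E_H[H_0(t)]$ is nondecreasing. The configuration $\eta+e_y$ has height function $H^y=H+\mathbf 1_{[0,y-1]}$, which is increasing in $y$. Under the basic coupling, the height difference at $0$ stays equal to one unless the copies merge at site $1$, in which case it becomes zero. Hence $f(H^y)-f(H)=1-q_t(\eta,y)$. The claim for $q'$ follows by reflection.

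(2) Start from $\nu_{\varphi_1}$. By (1), the function
$$U_t(H)=u_t(\eta)\,\varphi_1^{-H_0}\varphi_N^{H_N}$$
solves the backward equation of the height chain. Initially it is proportional to $(\varphi_N/\varphi_1)^{H_N}$, so it is monotone at all times. Also $U_t(H+1)=(\varphi_N/\varphi_1)U_t(H)$. If $H-K\le H'\le H+K$, then $U_t(H')$ is therefore comparable to $U_t(H)$. Let $t\to\infty$. ∎

For a pair of opposite moves, write $j=\mu_s(\eta)L(\eta,\eta')$ and $j'=\mu_s(\eta')L(\eta',\eta)$. Let $I(s)=\sum(\sqrt j-\sqrt{j'})^2$, summed over all such pairs.

**Lemma A.6 (Entropy production).** *From every initial state, $\int_0^TI(s)\,ds\le C(N+T/N)$.*

*Proof.* Let $\tilde\nu$ be the product measure whose log-fugacity interpolates linearly between $\log\varphi_1$ and $\log\varphi_N$. By (A3),
$$\frac d{ds}\mathrm{Ent}(\mu_s|\tilde\nu)=-\sum(j-j')\big(\log(j/j')+O(1/N)\big)\le-3I(s)+C/N .$$
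Here we used $(j-j')\log(j/j')\ge4(\sqrt j-\sqrt{j'})^2$, Young's inequality, and $\sum(j+j')\le CN$. The initial entropy is at most $CN$. ∎

*Proof of the lower bound.* The statistic $S=\sum_x\min(x,N+1-x)\eta_x$ changes by at most one per move, and its range is of order $N^2$. Moreover,
$$\Big|\frac d{ds}\mu_s(S)\Big|\le\sum|j-j'|\le C\sqrt{NI(s)} .$$
By Lemma A.6, its mean changes by at most $CN\sqrt t$ in time $t\le N^2$. For $t=cN^2$ with $c$ small, the full and empty starts therefore still have total variation distance at least $4/5$. ∎

*Proof of the upper bound.* We show that $\max\hat P_T1\le1-c$ for some $T\le CN^2$. Submultiplicativity and (3) then finish the proof. For bounded $N$ the claim follows from ellipticity, so assume that $N$ is large.

Fix an initial state for the lower copy, and let $u=\mu_s/\nu$. Put $T=\tau N^2$ and $y_*=\lceil N/2\rceil$. The constants $\tau\ge1$ and $\lambda\ge2$ will be chosen large. Until then, $c$ and $C$ do not depend on them. Define
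$$\theta=e^{-\lambda},\qquad z=\theta+(1-\theta)q_{T-s},\qquad \ell=\log z\in[-\lambda,0].$$
Give $z$ the value $1$ after merging at site $1$, and the value $\theta$ after merging at site $N$. Include these jumps in $\hat A$, so that $\partial_sz=-\hat Lz$.

Besides the edge cells, we use *reservoir cells*, obtained by fixing $y=1$ and fixing $\eta$ off site $1$. For an edge cell put $a=\mathrm{osc}\,\ell$, and for a reservoir cell put $a=\max|\ell|$. In both cases let
$$D=\min(a^2,a),\qquad\text{so that}\qquad a^2\le\lambda D .$$

**Step 1: a logarithmic energy estimate.** Let
$$Z(s)=\sum_{\mathcal C}D(\mathcal C)\sum_{\mathcal C}mu ,$$
where $\mathcal C$ ranges over reservoir cells and cells of edges within $[1,y_*]$. We claim that
$$\frac1T\int_0^TZ(s)\,ds\le\frac{C\lambda}N.\tag{7}$$

Let $\psi(y)$ equal one for $y\le y_*$ and decrease linearly to zero at $y=N$. Put $F(s)=\sum m\psi^2u\ell$, so that $|F|\le CN\lambda$. With $\Theta(x)=e^x-1-x$,
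$$F'(s)=\sum_A\sum_{\sigma\in\hat\Omega}m\psi^2\Big[\ell\,A^\dagger u-u\,\hat A\ell-u\sum_{\tilde\sigma\neq\sigma}\hat A(\sigma,\tilde\sigma)\,\Theta(\tilde\ell-\ell)\Big].$$
Note that $\Theta(x)\ge c\min(x^2,|x|)$. If $A$ does not involve $y$, the first two terms cancel on summing over $\eta$, and the third is nonpositive. Terms with $y=N$ vanish.

Consider an edge cell, on which $A^\dagger u=\hat Au$. Put
$$\chi=\psi\sqrt u,\qquad \omega=\mathrm{osc}\sqrt u+N^{-1}\max\sqrt u ,$$
so that $\mathrm{osc}\,\chi\le C\omega$. Write $\ell=\ell_0+\ell_1$, where $\ell_0$ is constant, $|\ell_0|\le\lambda$ and $|\ell_1|\le a$. Using the invariance of $m$,
$$\Big|\ell_0\sum m\psi^2\hat Au\Big|\le C\lambda\,m(\mathcal C)\,\mathrm{osc}(\psi^2)\,\mathrm{osc}(u)\le C\lambda\,m(\mathcal C)\,\omega^2,$$
and
$$\begin{aligned}\Big|\sum m\psi^2\ell_1\hat Au\Big|+\Big|\sum m\chi^2\hat A\ell_1\Big|&\le Cm(\mathcal C)\,a\big(\max\psi^2\cdot\mathrm{osc}\,u+\mathrm{osc}(\chi^2)\big)\\&\le Cm(\mathcal C)\,a\,(\chi_{\min}\omega+\omega^2).\end{aligned}$$
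By Lemma A.1(2), the term containing $\Theta$ contributes at most $-c\,m(\mathcal C)\chi_{\min}^2D$. Young's inequality and $a^2\le\lambda D$ now bound the total contribution of the cell by
$$m(\mathcal C)\big(-c\chi_{\max}^2D+C\lambda\omega^2\big).\tag{8}$$
Replacing $\chi_{\min}$ by $\chi_{\max}$ here costs only $C\lambda\omega^2$, since $D\le\lambda$.

On a reservoir cell, put $\chi^2=u\varphi_1^{-\eta_1}$ and $\omega=\mathrm{osc}\,\chi$, taking extrema over $0\le\eta_1\le K$. By (1), $|A^\dagger u|\le C\,\mathrm{osc}(\chi^2)$. The moves without merging preserve $m\varphi_1^{\eta_1}$, as in Case 3 of Appendix A.3. The merging part of $-u\hat A\ell$ is nonpositive, because $\ell\le0$. So the first two terms contribute at most $Cm(\mathcal C)\,a\,\mathrm{osc}(\chi^2)$. The merging part of the $\Theta$ term contributes at most $-c\,m(\mathcal C)\chi_{\min}^2D$. Hence (8) holds again.

By (A3), $\sum_{\mathcal C}m(\mathcal C)\omega^2\le C(I(s)+1/N)$. Summing (8) over cells gives
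$$F'(s)\le-cZ(s)+C\lambda\big(I(s)+1/N\big).$$
Integrating and applying Lemma A.6 proves (7).

The same estimate holds for the reflected quantity $Z'$, built from $q'$. By (2), we can fix $s\in(0,T)$ such that
$$Z(s)+Z'(s)\le\frac{C\lambda}N,\qquad \mathcal E_\mu(h_s)\le\frac C{\tau N}.\tag{9}$$

**Step 2: moving the middle site to the reservoir.** For $y\le y_*$, obtain $\eta^y$ from $\eta$ by moving the contents of site $y_*$ to site $y$ through successive exchanges of neighbouring sites. The map $\eta\mapsto\eta^y$ is a bijection. It preserves $\nu$ and changes heights by at most $K$. By Lemma A.5(2), $\mu(\eta^y)$ is comparable to $\mu(\eta)$.

An exchange consists of at most $K$ allowed moves across one edge. Cauchy–Schwarz therefore gives
$$\sum_\eta\mu(\eta)\max_{y\le y_*}\big(h_s(\eta^y)-h_s(\eta)\big)^2\le CN\,\mathcal E_\mu(h_s)\le C/\tau.\tag{10}$$
Let $\mathcal G$ be the set where $h_s(\eta^y)\ge h_s(\eta)/2$ for all $y\le y_*$. By (10), $\mu_s(\mathcal G^c)\le C/\tau$. On $\mathcal G$ we have $\mu_s(\eta)\le C\mu_s(\eta^y)$.

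Let $\mathcal A=\{\eta_{y_*}<K\}$. The reservoir moves and (9) give
$$\mu_s(\eta_1=K)\le C\mu_s(\eta_1<K)+C/(\tau N).$$
So $\mu_s(\eta_1<K)\ge c$ for large $\tau$. The map $\eta\mapsto\eta^1$ takes $\mathcal A$ onto $\{\eta_1<K\}$. By (10) and the triangle inequality in $L^2(\mu)$, there is $c_1=c_1(K,\Lambda)>0$ such that $\mu_s(\mathcal A)\ge c_1$ for all large $\tau$.

For $\eta\in\mathcal A$, the states $(\eta^y,y)$ and $(\eta^{y-1},y-1)$ lie in a common edge cell, and $(\eta^1,1)$ lies in a reservoir cell. Let $\Sigma(\eta)$ be the sum of $D$ over these $y_*$ cells. Since $a\le\sqrt D+D$,
$$|\ell(\eta,y_*)|\le\sqrt{N\Sigma(\eta)}+\Sigma(\eta).$$
Each cell is used by at most $2K$ configurations $\eta$. Hence $\mu_s(\Sigma\,\mathbf 1_{\mathcal A\cap\mathcal G})\le CZ(s)$, and (9) gives
$$\sum_{\eta\in\mathcal A\cap\mathcal G}\mu_s(\eta)\,|\ell(\eta,y_*)|\le C\sqrt\lambda+C\lambda/N .$$
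If $q_{T-s}<\theta$, then $|\ell|\ge\lambda-\log2$. By Markov's inequality,
$$\mu_s\big(\eta\in\mathcal A:\ q_{T-s}(\eta,y_*)<\theta\big)\le C\big(\tau^{-1}+\lambda^{-1/2}+N^{-1}\big).$$
The same bound holds for $q'$.

**Step 3: conclusion.** Choose $\tau$, $\lambda$ and the lower bound on $N$ so that the last bound is at most $c_1/4$. Then, with $\mu_s$-probability at least $c_1/2$, the site $y_*$ is not full and
$$q_{T-s}(\eta,y_*)\ge\theta,\qquad q'_{T-s}(\eta,y_*)\ge\theta .$$
On this event, Lemma A.5(1) shows that a discrepancy at any site merges in the remaining time with probability at least $\theta$. By the Markov property at time $s$,
$$\hat P_T1\le1-c_1\theta/2 .$$
The initial state was arbitrary, so this proves the theorem. ∎
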